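\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\trel}{T_{\mathrm{rel}}}
\newcommand{\tbp}{\tau_{\mathrm{BP}}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\le}{\leqslant}
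\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Sharp thresholds for critical KCM\\with infinitely many stable directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kinetically constrained models (KCM) are reversible stochastic counterparts of bootstrap percolation. For two-dimensional critical KCM with infinitely many stable directions, the logarithm of the infection time $\tau_0$ is known up to a constant factor as the density $q$ of infections vanishes. We study that constant.

For every such model we prove lower and upper bounds on $\log\tau_0$ of the form $(\log p)^2/(4\log2)$, where in each bound $p$ is a nucleation probability of bootstrap percolation. The bounds match for a class that contains all nearest-neighbour models and models of every difficulty. For this class $\log\tau_0\sim(\log\tbp)^2/\log2$, where $\tbp$ is the bootstrap percolation time. In particular, the Duarte KCM has the sharp threshold $\log\tau_0\sim(\log q)^4/(64q^2\log2)$. The relaxation time has the same asymptotics. We also show that the relation with $\tbp$ is not universal: $\log\tau_0/(\log\tbp)^2$ can be arbitrarily large.
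\end{abstract}

\section{Introduction}

In a kinetically constrained model (KCM) every site of $\Z^2$ is healthy or infected. A site is resampled at rate one, and becomes infected with probability $q$, but only while it sees one of finitely many prescribed patterns of infections. These patterns form the \emph{update family} $\cU$. The models go back to the work of Fredrickson and Andersen~\cite{FA} on the glass transition; see~\cite{HT} for a recent account. The basic problem is to find how fast the infection time $\tau_0$ of the origin and the relaxation time $\trel$ of the stationary process diverge as $q\to0$.

The same family defines a monotone automaton, $\cU$-bootstrap percolation, whose infection time we denote by $\tbp$. Bollob\'as, Smith and Uzzell~\cite{BSU} singled out the class of \emph{critical} families. For these, Bollob\'as, Duminil-Copin, Morris and Smith~\cite{BDMS} proved that $\log\tbp$ has order $q^{-\alpha}$ or $q^{-\alpha}(\log q)^2$, according to whether $\cU$ is balanced or not. The integer $\alpha$ is called the difficulty of $\cU$.

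We consider critical families with \emph{infinitely many stable directions}, for which the KCM is much slower than the automaton. The best known example is the Duarte model, in which a site needs two infections among its North, South and West neighbours. Martinelli, Morris and Toninelli~\cite{MMT} proved that $\log\bbE(\tau_0)=O(q^{-2\alpha}(\log q)^4)$ for the whole class, and Mar\^ech\'e, Martinelli and Toninelli~\cite{MaMT} showed that this is the right order for the Duarte model. Hartarsky, Mar\^ech\'e and Toninelli~\cite{HMT} then obtained the general lower bound $\log\bbE(\tau_0)=\Omega(q^{-2\alpha})$ and conjectured the logarithmic corrections. Their conjecture was proved by Hartarsky and Mar\^ech\'e~\cite{HM} and Hartarsky~\cite{H}. Altogether, these works give
\begin{equation}\label{eq:known}
\log\bbE(\tau_0)=\Theta\big((\log\tbp)^2\big),
\end{equation}
with unspecified constants that depend on $\cU$. To our knowledge, the leading constant has not been identified for any model of this class. A sharp threshold is known for the FA-2f model~\cite{FA2f}, which has finitely many stable directions and relaxes by a different mechanism.

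In this work we replace the unspecified constants by an explicit universal one. For every family in the class, Theorem~\ref{th:general} bounds $\log\bbE(\tau_0)$ and $\log\trel$ between $(\log\rho)^2/(4\log2)$ and $(\log\sigma)^2/(4\log2)$, up to an error $q^{-\alpha+o(1)}$. Here $\rho$ is the probability that bootstrap percolation produces a large connected set locally, and $\sigma$ is the probability that it fills a long thin rectangle. The constant $1/(4\log2)$ is the one found by Chleboun, Faggionato and Martinelli~\cite{CFM} for the two-dimensional East model. We show that the bounds match for a class of families that we call solid (Theorem~\ref{th:solid}), so that the constant in~\eqref{eq:known} is $1/\log2$ for these. Together with~\cite{BDMSd}, this gives the sharp threshold of the Duarte KCM (Corollary~\ref{cor:Duarte}).

It is tempting to conjecture that the constant in~\eqref{eq:known} is $1/\log2$ for all families. We disprove this in Theorem~\ref{th:counter}. Thus some hypothesis is needed in Theorem~\ref{th:solid}, although we do not claim that ours is the weakest one.

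Section~\ref{sec:models} contains the definitions and the statements, and Section~\ref{sec:sketch} outlines the arguments and their origins. After the preliminaries of Section~\ref{sec:prelim}, we prove the lower bound in Section~\ref{sec:lower} and the upper bound in Section~\ref{sec:upper}. Solid families are treated in Section~\ref{sec:solid} and the counterexample in Section~\ref{sec:counter}. Section~\ref{sec:open} lists what remains open.

\section{Models and background}\label{sec:models}

\subsection{Bootstrap percolation}

A configuration is the set $A\subset\Z^2$ of its infected sites. Under the measure $\mu$, sites are infected independently with probability $q$. Subsets of the plane are identified with the sites they contain, and $B(x,t)$ is the closed Euclidean ball.

An update family $\cU$ is a finite collection of finite nonempty subsets of $\Z^2\setminus\{0\}$, called rules. A site $x$ is \emph{unconstrained} in $A$ if $x+U\subset A$ for some $U\in\cU$. At each step, bootstrap percolation infects all unconstrained sites. We write $[A]$ for the set eventually infected, and $[A]_V$ for the set obtained from $A$ when only sites of $V$ may become infected. The time $\tbp$ is the step at which the origin is infected, starting from $\mu$.

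For $u\in S^1$ let $\bbH_u=\{x:\ip xu<0\}$. The direction $u$ is \emph{unstable} if $\bbH_u$ contains a rule, and \emph{stable} otherwise. The family is \emph{critical} if every open semicircle contains a stable direction and some open semicircle contains only finitely many. The \emph{difficulty} $\alpha(u)$ is $0$ if $u$ is unstable and $\infty$ if $u$ is a non-isolated stable direction. Otherwise it is the least size of a set $Z_u$ such that $[\bbH_u\cup Z_u]\setminus\bbH_u$ is infinite. Finally,
\[\alpha=\min_{e\in S^1}\ \max_{u:\ip ue>0}\alpha(u),\]
which is a positive integer for critical families~\cite{BSU,BDMS}.

We fix a rational direction $e$ attaining the minimum. One exists, because $\alpha(\cdot)$ is constant on the open arcs between the directions orthogonal to sites of rules, so that an optimal semicircle can be rotated until its endpoints are such directions.

\subsection{Kinetically constrained models}

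The $\cU$-KCM resamples each unconstrained site at rate one according to $\mu$. It is reversible with respect to $\mu$, and we always start it from $\mu$. Its Dirichlet form is
\[\cD(f)=\sum_{x\in\Z^2}\mu\big(\ind_{\{x\text{ unconstrained}\}}\Var_xf\big),\]
where $\Var_x$ is the variance with respect to the state of $x$. The relaxation time $\trel$ is the least constant such that $\Var f\le\trel\cD(f)$ for all local $f$, and $\tau_0$ is the first time at which the origin is infected. We use the standard inequality (see~\cite[Section~2.2]{MMT})
\begin{equation}\label{eq:tau}
q\,\bbE(\tau_0)\le\trel.
\end{equation}
A \emph{legal path} is a finite sequence of configurations in which consecutive terms are equal or differ at one unconstrained site. A legal path remains legal if it is reversed, or if a fixed set is added to all its terms.

\subsection{Results}

All asymptotics refer to $q\to0$, and w.h.p.\ means with probability tending to one. Let $C$ be a constant that is sufficiently large depending on $\cU$ and $e$, and set
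\[\lambda=\log(1/q),\qquad \ell=q^{-C},\qquad w=q^{-\alpha}\lambda^2.\]
Two sites are \emph{adjacent} if their $\ell^\infty$ distance is at most $\kappa$, where $\kappa$ is the least integer that makes $U\cup\{0\}$ connected for every rule $U$.

\begin{defn}[Droplet]\label{def:droplet}
A finite connected set $K$ is \emph{spanned} by $A$ if $[A\cap K]_K=K$. A \emph{droplet} is a spanned set with diameter in $[\ell,3\ell]$. A site is \emph{active} if it belongs to a droplet. We set $\rho=\mu(0\text{ is active})$.
\end{defn}

\begin{defn}[Seed]\label{def:seed}
In orthonormal coordinates $(x_1,x_2)$ with $x_1=\ip xe$, let $\Delta=[-2\ell,2\ell]\times[-w,w]$ and $\Delta'=[-\ell,\ell]\times[-w,w]$. We say that $\Delta$ is \emph{seeded} if $\Delta'\subset[A\cap\Delta]_\Delta$, and we set $\sigma=\mu(\Delta\text{ is seeded})$.
\end{defn}

In the statements below, $T$ stands for any of $\bbE(\tau_0)$, $\trel$ and $\tau_0$. Assertions involving the random variables $\tau_0$ or $\tbp$ hold w.h.p.

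\begin{thm}\label{th:general}
For every critical family with infinitely many stable directions,
\[\frac{(\log\rho)^2}{4\log2}-O(q^{-\alpha}\lambda^4)\le\log T\le\frac{(\log\sigma)^2}{4\log2}+O(q^{-\alpha}\lambda^4).\]
Moreover, $q\rho^{-1/2}\le\tbp\le q^{-O(1)}\sigma^{-1/2}$.
\end{thm}

The bootstrap percolation estimates behind~\cite[Lemma~6.1]{HMT} give $\log(1/\rho)=\Omega(q^{-\alpha})$. Hence Theorem~\ref{th:general} contains the main theorem of~\cite{HMT}, and its error terms are roughly the square root of its main terms.

Define the \emph{core} of a set as the union of the vertical segments of $\alpha$ sites contained in it.

\begin{defn}[Solid family]\label{def:solid}
A critical family of difficulty $\alpha$ is \emph{solid} if $\kappa=1$ and, up to a symmetry of $\Z^2$, the following hold.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} It contains the rules $\{(-1,0),(0,1),\dots,(0,\alpha)\}$ and $\{(-1,0),(0,-1),\dots,(0,-\alpha)\}$.
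\item\label{S2} For every rule $U$, the core of $U\cup\{0\}$ is connected, contains $0$, and is adjacent to all the remaining sites of $U$.
\end{enumerate}
\end{defn}

Condition~\ref{S2} is automatic when $\alpha=1$. The two rules in~\ref{S1} already form a solid family of difficulty $\alpha$. We will check that every critical family whose rules consist of nearest neighbours of the origin is solid. This includes the Duarte and modified Duarte models and the balanced three-rule model of~\cite[Section~3]{HMT}.

\begin{thm}\label{th:solid}
For every solid family with infinitely many stable directions,
\[\log T=\frac{(\log\tbp)^2}{\log2}+O(q^{-\alpha}\lambda^4).\]
\end{thm}

\begin{cor}\label{cor:Duarte}
For the Duarte model,
\[T=\exp\left(\frac{1+o(1)}{64\log2}\cdot\frac{(\log q)^4}{q^2}\right).\]
\end{cor}

\begin{thm}\label{th:counter}
For every $K_0>0$ there is a critical family with infinitely many stable directions and $\alpha=1$ such that $\log T\ge K_0(\log\tbp)^2$.
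\end{thm}

\section{Sketch of the proof}\label{sec:sketch}

Initially, the droplet closest to the origin is at distance about $2^n=\rho^{-1/2}$. We show that, in order to bring a droplet to the origin, the dynamics must pass through a configuration with $n$ droplets, the $j$-th of which is within distance about $2^j$ of the first. Such a configuration has probability about $\prod_{j\le n}4^j\rho\approx2^{-n^2}$, which gives the lower bound. This balance between energy and entropy is known for East models~\cite{CDG,CFM}. Our proof uses the induction with time reversal introduced by Mar\^ech\'e~\cite{M} and adapted to critical droplets in~\cite{HM}. The new points are that the induction records the positions of the droplets, and that it loses a constant factor neither in the ratio $2$ between scales nor in the cost $\log(1/\rho)$ of a droplet. For this we need a wall that prevents droplets from moving backwards. Its construction is in the spirit of Lipschitz percolation~\cite{DDGHS}.

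For the upper bound we let seeds create one another on a renormalised lattice. We know nothing about the way a seed grows, and following bootstrap percolation step by step would create far too many infections. However, any growth inside a thin region can be simulated by a legal path with few additional infections. This combines reversible pebbling~\cite{B} with the use of separators in pebble games~\cite{LT}. The renormalised dynamics is then treated by a version of the bisection method~\cite{CMRT} in which the intermediate seed may lie anywhere in a square. This gains the factor $4^j$ at scale $j$, as in the bulk of the two-dimensional East model~\cite{CFM,CM}. We pass to infinite volume with a Poincar\'e inequality of Martinelli and Toninelli~\cite{MT}.

In the counterexample, a relatively cheap pattern grows for a polynomial distance and then starts a second growth mechanism, which works only with a very wide front. Bootstrap percolation can use this front, but the stationary KCM cannot afford it. To exploit this, we prove the lower bound for a slightly more general notion of droplet, in which extremely unlikely intermediate configurations are forbidden.

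\section{Preliminaries and notation}\label{sec:prelim}

In this section $\cU$ is any critical family and $\ell=q^{-C}$ with any $C\ge1$. Let $r$ be an integer bounding the norms of the sites of rules and the distance between adjacent sites.

Fix a collection $\cA$ of finite sets, called \emph{admissible}, which is closed under translations and under taking subsets. A \emph{history} from $A$ is a sequence $A_0,\dots,A_n$ of admissible sets with $A_0\subset A$, in which each term is obtained from the previous one by removing some sites or by adding one unconstrained site. Its \emph{trace} is $\bigcup_iA_i$. We now call a connected set \emph{spanned} by $A$ if it is the trace of a history from $A$, and define droplets and active sites accordingly. When all finite sets are admissible, this is Definition~\ref{def:droplet}. Only Section~\ref{sec:counter} needs another choice of $\cA$.

Since each $U\cup\{0\}$ is connected, a history can be restricted to a connected component of its trace. Hence these components are spanned. Whether $x$ is active depends only on $A\cap B(x,3\ell)$. A set without active sites is called \emph{inactive}. We write $Z(A)$ for the union of the sets of diameter less than $\ell$ spanned by $A$.

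The first lemma is classical~\cite{AL,BSU}.

\begin{lem}\label{lem:AL}
Let $K$ be spanned by $A$. Then $\diam K=O(|A\cap K|)$. Moreover, for $2r\le t\le\diam K$, the set $K$ contains a spanned set with diameter in $[t,3t]$.
\end{lem}
\begin{proof}
By criticality there is a bounded convex polygon $P$ all of whose outer normals are stable. Cover each site of $A\cap K$ by a translate of $P$. Two homothetic copies of $P$ with ratios $s,s'$ at distance at most $2r$ are contained in one with ratio $s+s'+O(1)$. Merge copies in this way for as long as possible. No site outside the resulting copies can be infected, so $K$ lies in one of them. This proves the first claim.

For the second, build $K$ one site at a time, first adding the sites of $A_0$ and then following the history. Every intermediate set is a trace. In one step, the largest diameter of a component goes from $d$ to at most $2d+2r$.
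\end{proof}

Given constants $N$ and $M$, call a site $y$ \emph{dense} if $|A\cap B(y,M)|\ge N$. This has probability $O(q^N)$. Call $z$ \emph{clean} if $B(z,2\ell)$ contains no dense site.

\begin{lem}\label{lem:clean}
For every $N$ there are $D$ and $N'$ such that the following holds for every constant $M\ge3D$. If $z$ is clean, then $Z(A)\cap B(z,M/2)$ has at most $N'$ sites, and they are all within distance $D$ of $A$.
\end{lem}
\begin{proof}
Choose $D\ge2r$ such that every spanned set of diameter at least $D$ contains $N$ sites of $A$. By Lemma~\ref{lem:AL} with $t=D$, every such set contains a dense site. Hence a spanned set of diameter less than $\ell$ that meets $B(z,M/2)$ has diameter less than $D$. It contains a site of $A\cap B(z,M)$, and there are fewer than $N$ of those. Take $N'=9ND^2$.
\end{proof}

Two consequences will be used below:
\begin{equation}\label{eq:easy}
\mu(0\in Z(A))=o(1),\qquad\rho\le\exp(-q^{-1/2}).
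\end{equation}
The first follows from Lemma~\ref{lem:clean} with $N>2C$. For the second, apply Lemma~\ref{lem:AL} with $t=q^{-1/2}$. A droplet yields $\Omega(t)$ infections in a ball of radius $3t$, so $\rho\le O(\ell^2)O(tq)^{\Omega(t)}$.

The next lemma says that a region without droplets is essentially frozen. Consider a finite set $V$ and configurations $A_0,\dots,A_n$, each obtained from the previous one by removing sites or adding one site. A step is an \emph{intrusion} at $x\in V$ if it adds $x$ although $x$ is not unconstrained in $A_i\cap V$.

\begin{lem}[Freezing]\label{lem:freeze}
Suppose that all $A_i\cap V$ are admissible, that $V$ is inactive in $A_0$, and that all intrusions occur in a set $E$ which is inactive at all times. Then no $A_i\cap V$ spans a droplet, and every site of $A_i\cap V$ at distance more than $\ell$ from $E$ belongs to $Z(A_0\cap V)$.
\end{lem}
\begin{proof}
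We show by induction that $A_i\cap V$ spans no set of diameter at least $\ell$, and that $Z(A_i\cap V)\setminus Z(A_0\cap V)$ is within distance $\ell$ of $E$. This holds for $i=0$ by Lemma~\ref{lem:AL}, and it is preserved by removals and by additions outside $V$.

Suppose that a site of $V$ is added without intrusion. Any history from $A_{i+1}\cap V$ can be preceded by the two terms $A_i\cap V$ and $A_{i+1}\cap V$. So every set spanned by $A_{i+1}\cap V$ is contained in one spanned by $A_i\cap V$.

Suppose finally that the step is an intrusion at $x$. Every newly spanned set contains $x$. As $x$ is not active, there is no new droplet, and the new sites of $Z$ are within distance $\ell$ of $x$.
\end{proof}

\section{Lower bound}\label{sec:lower}

Let $\cU$ be critical with infinitely many stable directions. We keep the setting of Section~\ref{sec:prelim} and prove the following.

\begin{prop}\label{prop:lower}
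Suppose that $\mu(A\cap V\notin\cA)\le|V|\exp(-q^{-4\alpha})$ for every finite $V$. Suppose also that $\mu(0\text{ is active})\le\bar\rho$, where $q^{-1/2}\le\log(1/\bar\rho)\le q^{-\alpha-1/2}$. Then w.h.p.
\[\log\tau_0\ge\frac{(\log\bar\rho)^2}{4\log2}-O\big(\lambda\log(1/\bar\rho)\big).\]
\end{prop}

\subsection{Walls}

Choose a stable direction $u$ that is not orthogonal to any site of any rule. Then every rule $U$ has a site $z_U$ with $\ip{z_U}u>0$. For some $c\in(0,1/3]$, all these sites lie in the convex cone $\cK=\{z:\ip zu\ge3c\|z\|\}$. In this section we use the coordinates
\[a(z)=-\ip zu+c\ip z{u^\perp},\qquad b(z)=-\ip zu-c\ip z{u^\perp}.\]
Both are at most $-2c\|z\|$ on $\cK$, and both are at most $2\|z\|$ in absolute value. Set
\[R=\ell q^{-5\alpha},\qquad\Lambda=B\big(0,\exp(q^{-2\alpha})\big).\]

A \emph{chain} is a sequence of distinct sites $z_1,\dots,z_k$ of $Z(A\cap\Lambda)$ with $z_{i+1}-z_i\in\cK+B(0,2r)$. We call $A$ \emph{tame} if $A\cap\Lambda$ is admissible and every chain satisfies $a(z_k-z_1)<R/8$ and $b(z_k-z_1)<R/8$. A path is tame if all its terms are.

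\begin{lem}\label{lem:tame}
We have $\mu(A\text{ is not tame})\le\exp(-q^{-4\alpha}/2)$.
\end{lem}
\begin{proof}
By symmetry and the hypothesis on $\cA$, it suffices to consider a chain with $a(z_k-z_1)\ge R/8$. The function $\psi(z)=a(z)+c\|z\|$ is subadditive, and every increment $z$ of the chain satisfies $\psi(z)\le6r-c\|z\|$.

Apply Lemma~\ref{lem:clean} with $N\ge2C+1$ and $M\ge12rN'/c$. If $z_i$ is clean and $i+N'\le k$, the chain leaves $B(z_i,M/2)$ within $N'$ steps, so $\psi(z_{i+N'}-z_i)\le6rN'-cM/2\le0$. Consequently,
\begin{equation}\label{eq:stretch}
\psi(z_j-z_i)\le6rN'\quad\text{whenever $z_i,\dots,z_{j-1}$ are clean.}
\end{equation}

Let $y_1$ be a dense site within distance $2\ell$ of the first site of the chain that is not clean. Discard the chain up to and including its last visit to $B(y_1,3\ell)$, and repeat. This produces dense sites $y_1,\dots,y_p$ at mutual distances larger than $\ell$. Put $y_0=z_1$ and $y_{p+1}=z_k$. By~\eqref{eq:stretch} and $\psi\le3\|\cdot\|$, we have $\psi(y_{i+1}-y_i)\le16\ell$ for all $i$. Summing gives
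\[R/8+c\sum_{i=0}^p\|y_{i+1}-y_i\|\le16\ell(p+1).\]
Thus $p=\Omega(q^{-5\alpha})$, and the sequence has total length $O(\ell p)$. There are at most $O(|\Lambda|)O(\ell^2)^p$ such sequences $y_0,\dots,y_p$. For each of them, $y_1,\dots,y_p$ are all dense with probability $O(q^N)^p$. Since $\ell^2q^N\le q$, summing over $p$ completes the proof.
\end{proof}

For a box $Q=[a_0,a_1]\times[b_0,b_1]$ in the coordinates $(a,b)$, let
\[\partial Q=Q\cap\{a<a_0+R\text{ or }b<b_0+R\},\qquad Q^-=[a_0,a_1-R]\times[b_0,b_1-R].\]
The next lemma says that droplets can only enter a box through $\partial Q$.

\begin{lem}[Wall]\label{lem:wall}
Consider a tame legal path and a box $Q\subset\Lambda$. If $Q$ is inactive initially and $\partial Q$ is inactive at all times, then $Q^-$ is inactive at all times.
\end{lem}
\begin{proof}
Let $Z=Z(A_0\cap Q)$, and let $Q'$ be obtained from $Q$ by moving all four sides inwards by $R/2$. Let $W$ be the smallest set of sites that contains $Q'$, contains $x+\cK$ for all $x\in W$, and contains $B(z,2r)$ for all $z\in Z\cap W$. Every site of $W$ lies in $Q'+\cK$, or in $z_k+B(0,2r)+\cK$ for a chain starting in $Q'+\cK$. As $A_0$ is tame, we have $a\le a_1-R/4$ and $b\le b_1-R/4$ on $W$. Set
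\begin{align*}
V&=W\cap\{a\ge a_0+R/2,\ b\ge b_0+R/2\},\\
E&=V\cap\{a<a_0+R/2+2r\text{ or }b<b_0+R/2+2r\}.
\end{align*}
Then $Q'\subset V\subset Q$ and $E\subset\partial Q$.

We claim that all intrusions in $V$ occur in $E$. Otherwise, consider the first one at a site $x\notin E$, and let $U$ be the rule it uses. The site $z=x+z_U$ is infected and belongs to $V$. By Lemma~\ref{lem:freeze}, applied up to that moment, either $z\in Z$ or $z$ is within distance $\ell$ of $E$. In the second case $B(z,2\ell)\subset\partial Q$. Intrusions in this ball occur only within distance $r$ of its complement, so Lemma~\ref{lem:freeze} applied to the ball again gives $z\in Z$. Hence $x+U\subset B(z,2r)\subset W$. Since $x\notin E$, this implies $x+U\subset V$, a contradiction.

By Lemma~\ref{lem:freeze}, no droplet is ever contained in $V$. This suffices, because a droplet meeting $Q^-\setminus\partial Q$ lies in $Q'$.
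\end{proof}

\subsection{The bottleneck}

Set $g_1=h_1=0$, $g_{k+1}=2g_k+h_k+4R$ and $h_{k+1}=2h_k+2R$. Let
\[Q_k(x)=[a(x)-g_k,a(x)+h_k]\times[b(x)-g_k,b(x)+h_k].\]
We have $h_k=(2^k-2)R$ and $g_k\le k2^kR$. So $\diam Q_k(x)\le L_k:=C_1k2^kR$ for a constant $C_1\ge1$.

\begin{defn}[Tower]
A \emph{$k$-tower} is a sequence of active sites $y_1,\dots,y_k$, at mutual distances larger than $6\ell$, such that $\|y_j-y_1\|\le L_j$ for all $j$.
\end{defn}

\begin{prop}\label{prop:tower}
Let $Q_k(x)\subset\Lambda$. Consider a tame legal path such that $Q_k(x)$ is inactive at the start and $x$ is active at the end. Then at some time $Q_k(x)$ contains a $k$-tower.
\end{prop}
\begin{proof}
The case $k=1$ is trivial. Assume the statement for $k$ and consider a path as in the statement for $k+1$. We place the origin of the coordinates at $x$, write $g=g_k$ and $h=h_k$, and set
\[O=Q_{k+1}(x)\cap\{\min(a,b)\le-g-R\},\qquad J=[-g-h-4R,h+2R]^2.\]
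By induction, $Q_k(x)=[-g,h]^2$ contains a $k$-tower at some time $t$. If $O$ has an active site at time $t$, we append it to the tower and are done. So assume that $O$ is inactive at time $t$.

By Lemma~\ref{lem:wall} for $J$, some site of $\partial J\subset O$ is active before time $t$. Let $s<t$ be the last time at which this happens, and let $y$ be such a site. Note that
\[Q_k(y)\subset O\cap\{\min(a,b)<-g-3R\}.\]
The induction hypothesis applies to the path run backwards from $t$ to $s$. It gives a time $t'\in[s,t]$ at which $Q_k(y)$ contains a $k$-tower.

It remains to find one more active site at time $t'$. Let $t''=\max(t',s+1)$, so that $\partial J$ is inactive during $[t'',t]$. The box $(J^-)^-\supset Q_k(x)$ has an active site at time $t$. By Lemma~\ref{lem:wall}, $J^-$ therefore has an active site $y'$ at time $t''$. Next apply Lemma~\ref{lem:wall} backwards from $t$ to $t''$ to the boxes $J\cap\{a\le-g-R\}$ and $J\cap\{b\le-g-R\}$, which lie in $O$. It shows that $\min(a(y'),b(y'))>-g-2R$. Thus $y'$ is at distance at least $R/2$ from $Q_k(y)$.

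If $t'\ne t''$, then $t'=s$. In that case the site flipped between these two times is within distance $3\ell$ of $y$, and does not affect $y'$. So $y'$ is active at time $t'$ in either case, and it completes a $(k+1)$-tower.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\theta=\log_2(1/\bar\rho)$ and let $n$ be the largest integer with $L_n^2\bar\rho\le q$. Then $n=\theta/2-O(\lambda)$. Sites at mutual distances larger than $6\ell$ are active independently. Hence the probability that $B(0,2L_n)$ contains an $n$-tower is at most
\[O(L_n^2)\prod_{j=1}^n9L_j^2\bar\rho=2^{n^2-n\theta+O(n\lambda)}=2^{-\theta^2/4+O(\theta\lambda)}.\]
By stationarity and a union bound over clock rings, an event $\mathcal B$ depending on $m$ sites occurs before time $t$ with probability at most $(1+mt)\mu(\mathcal B)$. Using also Lemma~\ref{lem:tame}, we find $t=2^{\theta^2/4-O(\theta\lambda)}$ such that w.h.p.\ the process is tame and has no $n$-tower in $B(0,2L_n)$ up to time $t$. Moreover, w.h.p.\ the initial configuration $A$ has no active site in $B(0,2L_n)$ and satisfies $0\notin Z(A)$.

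Almost surely only finitely many updates influence $\Lambda$ before time $t$, so the trajectory in $\Lambda$ is that of a legal path. By Proposition~\ref{prop:tower}, on the above events $B(0,2\ell)$ stays inactive up to time $t$. Lemma~\ref{lem:freeze} for this ball then gives $\tau_0>t$.
\end{proof}

\section{Upper bound}\label{sec:upper}

In this section all finite sets are admissible, and we use the coordinates of Definition~\ref{def:seed}. An event is \emph{very likely} if it fails with probability at most $\exp(-\Omega(\lambda^2))$. The intersection of $q^{-O(1)}$ such events is again very likely.

\subsection{Growth in thin regions}

The following lemma records the standard growth mechanism of critical families~\cite{BSU,BDMS,MMT}. We include a proof because we need to control which sites are used.

\begin{lem}\label{lem:growth}
There is a constant $c>0$ such that the following events are very likely.
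\begin{enumerate}[label=(\alph*)]
\item\label{advance} Let $w\le h=O(w)$. Let $I$ be a segment from $x$ to $x+te$ with $0\le t=O(\ell)$, let $V$ be its $h$-neighbourhood, and let $F$ be a strip parallel to $e$ of width at most $ch$. The event is that $[B(x,h)\cup(A\cap V\setminus F)]_V$ contains the $ch$-neighbourhood of $I$.
\item\label{widen} Let $2r\le h\le h'=O(w)$, $V_0=[t,t']\times[-h,h]$ and $V=[t,t']\times[-h',h']$. The event is that $[V_0\cup(A\cap V)]_V$ contains $[t+\ell/10,t'-\ell/10]\times[-h',h']$.
\end{enumerate}
\end{lem}
\begin{proof}
List in circular order, as $u_1=-e^\perp,\dots,u_m=e^\perp$, the directions $e$, $\pm e^\perp$ and all $u$ with $\ip ue>0$ that are orthogonal to a site of a rule. The directions strictly between $u_i$ and $u_{i+1}$ are unstable. So there is a rule $U_i$ whose sites satisfy $\ip z{u_i}\le0$ and $\ip z{u_{i+1}}\le0$.

For~\ref{widen}, consider the first lattice line above an infected rectangle. Very likely it has $r$ consecutive infections at a distance between $r$ and $q^{-r-2}$ from the left end. The rule $U_{m-1}$ spreads them to the right, up to distance $r$ from the right end. We repeat this for $O(w)$ lines, and use $U_1$ below the rectangle. The total loss in length is less than $\ell/10$, since $C$ is large.

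For~\ref{advance}, let $P$ be the polygon with outer normals $u_1,\dots,u_m,-e$ circumscribed about $B(x,h/3)$. Its sides have length $\Omega(h)$. It suffices to show that, if $P$ is infected, then very likely $P+e$ becomes infected. We push the sides with normals $u_2,\dots,u_{m-1}$ outwards, one lattice line at a time. Suppose that the new line with normal $u_i$ has $r$ consecutive infected sites far from the corners. Then $U_{i-1}$ and $U_i$ spread them to the two corners. If $u=u_i$ is unstable, such sites are infected immediately.

Otherwise, take $Z_u$ of size at most $\alpha$ such that $G=[\bbH_u\cup Z_u]\setminus\bbH_u$ is infinite. By stability, $G$ lies in finitely many lattice lines orthogonal to $u$. After translating $Z_u$, we may assume that it has infinitely many sites $y$ on the boundary line of $\bbH_u$, say in the direction $v$. For such $y$ put $G_y=\{z\in G:|\ip{z-y}v|\le r\}$. If $y$ is far enough, the part of $G$ beyond $G_y$ lies in $[\bbH_u\cup G_y]$. By the pigeonhole principle there are $y$ and a lattice vector $p\ne0$ in the direction $v$ such that $G_y+p\subset[\bbH_u\cup G_y]$. Iterating, $Z_u$ infects $y+jp$ for every $j\ge0$, using only sites within distance $O(1)$ of the segment from $0$ to $y+jp$.

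Consequently, one translate of $Z_u$ along the line in each residue class modulo $p$ produces $r$ consecutive infected sites just beyond these translates. The side under consideration is not parallel to $e$. For small $c$ it therefore has a portion of length $\Omega(h)$ at distance $\Omega(h)$ from $F$ and from the corners. The required translates are found along this portion with probability $1-\exp(-\Omega(q^\alpha h))$.
\end{proof}

If the $O(w)$ sites of a ball of radius $w$ that are within distance $r$ of its boundary are infected, a rule contained in an open half-plane fills the ball. Starting from such a ball centred at $(-3\ell/2,0)$, parts~\ref{advance} and~\ref{widen} fill $\Delta'$ inside $\Delta$. Also, a seeded rectangle contains a droplet by Lemma~\ref{lem:AL}. With Harris' inequality we obtain
\begin{equation}\label{eq:apriori}
\log(1/\sigma)=O(q^{-\alpha}\lambda^3),\qquad\rho\ge q^{O(1)}\sigma.
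\end{equation}

\subsection{Reversible simulation}

Cut the plane into the slabs $\{jr\le x_1<(j+1)r\}$, $j\in\Z$, and let $r'=2+\max_{U\in\cU}|U|$.

\begin{lem}\label{lem:pebble}
Suppose that $V$ lies in $2^k-1$ consecutive slabs and has at most $h$ sites in each. If $x\in[A]_V\setminus A$, there is a legal path from $A$ to $A\cup\{x\}$ whose terms consist of $A$ and at most $k(h+r')$ sites of $V$.
\end{lem}
\begin{proof}
We use induction on $k$, the case $k=0$ being empty. Let $V_0$ be the part of $V$ in the middle slab, and let $V_\pm$ be the parts on its two sides. Infect $[A]_V$ one site at a time. Let $y_1,\dots,y_{s-1}$ be the sites of $V_0\setminus A$ infected before $x$, in order, and let $y_s=x$. Put $A_j=A\cup\{y_1,\dots,y_j\}$.

The sets $V_+$ and $V_-$ are at distance more than $r$. So each site of the rule used to infect $y_{j+1}$ lies in $[A_j]_{V_+}$ or in $[A_j]_{V_-}$. Add these sites one by one using the induction hypothesis, infect $y_{j+1}$, and undo the additions by reversing the path. This leads from $A_j$ to $A_{j+1}$. Having reached $A_s$, keep $x$ infected and reverse the path from $A$ to $A_{s-1}$. At any time there are at most $h+r'$ more additional sites than in the induction hypothesis.
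\end{proof}

Call a set \emph{thin} if it has diameter at most $q^{-C'}$ and at most $C'w$ sites in each slab. Here $C'$ is a constant large enough for the sets constructed below. Let $F_x$ be the event that $x\in[A\setminus\{x\}]_V$ for some thin $V$.

\begin{cor}\label{cor:paths}
For every local $f$ we have $\sum_x\mu(\ind_{F_x}\Var_xf)\le\exp(O(q^{-\alpha}\lambda^4))\,\cD(f)$.
\end{cor}
\begin{proof}
For $A\in F_x$ with $x\notin A$, take a path from $A$ to $A\cup\{x\}$ as in Lemma~\ref{lem:pebble}, without repeated terms. Its terms differ from $A$ in at most $d=O(w\lambda)$ sites, all within distance $q^{-C'}$ of $x$. Hence three quantities are at most $q^{-O(d)}$: the length of the path, the ratio between the weights of $A$ and of any term, and the number of pairs $(A,x)$ whose path uses a given flip. Write $f(A\cup\{x\})-f(A)$ as a telescopic sum and apply the Cauchy--Schwarz inequality.
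\end{proof}

\subsection{Renormalisation}

Let $n$ be the least integer with $4^n\sigma\ge1$, so that $n=O(q^{-\alpha}\lambda^3)$. For $0\le k\le n$ set
\[b_k=2^k\lceil q^{-2\alpha}\rceil,\qquad d_k=10(n+1)b_k,\qquad\varepsilon_k=3(n-k+1)b_k.\]
The renormalised lattice is $\bbB=\{-2d_n,\dots,0\}^2$, with edges from $z$ to $z+(1,0)$ and $z+(0,1)$. We call its elements \emph{vertices} and write $o=(0,0)$.

Let $H=6w/c$, with $c\le1$ as in Lemma~\ref{lem:growth}, and let $v_\pm\in\Z^2$ be closest to the points $(10\ell,\pm H)$. To a vertex $z=(i,j)$ we attach the site $\pi(z)=(i-1)v_++(j-1)v_-$, the \emph{zone} $\Delta_z=\pi(z)+\Delta$, its middle part $\Delta'_z=\pi(z)+\Delta'$, and the rectangle
\[T_z=\pi(z)+[-2\ell,13\ell]\times[-8H/5,8H/5].\]
The zones are disjoint. Let $\xi$ be the set of infections outside all zones. An edge from $z$ to $z'$ is \emph{open} if
\[\Delta_{z'}\subset[\Delta'_z\cup(\xi\cap T_z)]_{T_z}.\]
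Each edge is very likely open. Indeed, Lemma~\ref{lem:growth}\ref{widen} widens $\Delta'_z$ until it contains the balls of radius $H/2$ centred at $\pi(z)+(0,\pm H)$. Part~\ref{advance}, with $F$ a strip containing $\Delta_{z'}$, then moves one of these balls over $\Delta_{z'}$. The states of the edges have a bounded range of dependence.

Fix an irrational unstable direction $u$ with $\ip ue>0$. All the $T_z$ lie in $\bbH_u$. Let $V_o=[-23\ell,\ell]\times[-H',H']$, where $H'$ is a large multiple of $H$. Then very likely
\begin{equation}\label{eq:link}
0\in[\Delta'_o\cup(\xi\cap V_o\cap\bbH_u)]_{V_o}.
\end{equation}
To see this, widen $\Delta'_o$ to half-height $3H'/4$. Then move balls of radius $H/2$ in the direction $e$ for as long as they stay in $\bbH_u$, taking for $F$ a strip containing $\Delta_o$. This infects all sites with $x_1\ge-20\ell$, $|x_2|\le H'/2$ and $\ip xu<-H$. From there, a rule contained in $\bbH_u$ infects the origin using only sites within distance $O(H)$ of it.

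A vertex is \emph{regular} if all edges of $\bbB$ in its row and its column within distance $2d_0$ of it are open. We call $\xi$ \emph{good} if every square of side $6d_0$ contains at most $b_0/4$ closed edges. Write $X_k(x)=x+\{-b_k+1,\dots,0\}^2$. A closed edge spoils only one row or column. So if $\xi$ is good, at least half of the vertices of every square $X_k(x)\subset\bbB$ are regular.

Let $E^1$ be the event that~\eqref{eq:link} holds and $o$ is regular. It is very likely, and it depends on $q^{-O(1)}$ sites. Let $E^2$ be the event that $\xi$ is good and that some regular vertex of $X_n((-d_n,-d_n))$ has a seeded zone. It depends on $e^{O(n)}q^{-O(1)}$ sites, and it fails with probability at most
\[|\bbB|\big(O(d_0^2)e^{-\Omega(\lambda^2)}\big)^{\Omega(b_0)}+e^{-\sigma b_n^2/2}\le e^{-b_0}.\]
Thus there are sets $\Lambda_1\subset\Lambda_2\subset\bbH_u$ such that $E^i$ depends only on $\Lambda_i$ and
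\begin{equation}\label{eq:small}
(|\Lambda_i|+1)(1-\mu(E^i))=o(1),\qquad i=1,2.
\end{equation}
Let $E=E^1\cap E^2$, and denote translates of events by a subscript. The next lemma is an instance of the constrained Poincar\'e inequality of~\cite{MT}.

\begin{lem}\label{lem:MT}
For every local $f$ we have $\Var f\le4\sum_x\mu(\ind_{E_x}\Var_xf)$.
\end{lem}
\begin{proof}
Order the sites by $\ip\cdot u$, and let $P_x$ average over the sites preceding $x$. Let $f=\sum_Sf_S$ be the orthogonal Fourier expansion for $\mu$, and put $g_x=\sum_{S\ni x}f_S$. Then $P_xg_x=\sum_{\min S=x}f_S$, so $\Var f=\sum_x\|P_xg_x\|_2^2$. Write $1=\ind_{E_x}+\ind_{G^1_x}+\ind_{G^2_x}$, where $G^1=(E^1)^c$ and $G^2=E^1\setminus E^2$. By Jensen's inequality,
\[\|P_x(\ind_{E_x}g_x)\|_2^2\le\mu(\ind_{E_x}\Var_xf).\]
For the other two terms, first average over the sites preceding $x$ that are outside $x+\Lambda_i$, and then use Cauchy--Schwarz. This gives
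\[\|P_x(\ind_{G^i_x}g_x)\|_2^2\le\mu(G^i)\sum_{S:\ \min S\in x+(\Lambda_i\cup\{0\})}\|f_S\|_2^2.\]
By~\eqref{eq:small}, the sum of the right-hand side over $x$ is $o(1)\Var f$. Minkowski's inequality completes the proof.
\end{proof}

\subsection{Bisection}

Fix a good $\xi$. The zones remain independent with law $\mu$. For $X\subset\bbB$, let $\mu_X$ and $\Var_X$ be the mean and variance with respect to the zones of the \emph{regular} vertices of $X$. Let $\mu_{>z}$ be the mean with respect to the zones of all vertices whose first coordinate exceeds that of $z$. Finally, put $\Gamma f=\sum_y\ind_{F_y}\Var_yf$, where $y$ runs over the sites of all zones.

\begin{lem}\label{lem:bisect}
Let $0\le k\le n$, let $z$ be regular, and let $X=X_k(x)\subset\bbB$ with $\|x-z-(d_k,d_k)\|_\infty\le\varepsilon_k$. Then there is an open path from $z$ to every regular vertex of $X$. Moreover, whenever $\Delta_z$ is seeded,
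\[\mu_{>z}(\Var_Xf)\le\gamma_k\,\mu_{>z}(\Gamma f),\qquad\text{where }\gamma_k=\prod_{j=0}^{k-1}\frac{40}{4^j\sigma}.\]
\end{lem}
\begin{proof}
Each coordinate of a vertex of $X$ exceeds that of $z$ by an amount between $d_k/2$ and $2d_k$.

Let $k=0$ and let $x'\in X$ be regular. The path that follows the row of $z$ and then the column of $x'$ is open, and the union of the rectangles $T_{z'}$ along it is thin. So if $\Delta_z$ is seeded, $F_y$ holds for all $y\in\Delta_{x'}$, whatever the content of the other zones. The claim follows from the Efron--Stein inequality.

Let $k\ge1$ and $Y=X_{k-1}(\lfloor(x+z)/2\rfloor)$. Since $\varepsilon_{k-1}=\varepsilon_k/2+3b_{k-1}$, the induction hypothesis applies to $z$ and $Y$. It also applies to any regular $y\in Y$ and any of the four quarters of $X$. This gives the open paths. Let $S$ be the event that some regular vertex of $Y$ has a seeded zone. Its probability satisfies
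\[p\ge1-e^{-\sigma b_{k-1}^2/2}\ge4^{k-1}\sigma/2.\]
Let $g=f-\mu_Xf$, and let $\omega,\omega'$ be independent copies of the regular zones of $Y$. Multiply $g(\omega)^2\le2g(\omega')^2+2(g(\omega)-g(\omega'))^2$ by $\ind_S(\omega')$ and integrate. Since $\mu_X(\Var_Yg)\le\mu_X(\Var_Yf)$, we get
\begin{equation}\label{eq:twoblock}
\mu_Y(\Var_Xf)\le\frac4p\Big(\mu_X(\Var_Yf)+\mu_Y(\ind_S\Var_Xf)\Big).
\end{equation}
Now apply $\mu_{>z}$. By induction, the first term in the bracket contributes at most $\gamma_{k-1}\mu_{>z}(\Gamma f)$. In the second, decompose $S$ according to the lexicographically first regular $y\in Y$ with a seeded zone. This event does not depend on the zones averaged by $\mu_{>y}$. Bound $\Var_Xf$ by the mean of the sum of the variances over the four quarters, and use the induction hypothesis for $y$. So the second term contributes at most $4\gamma_{k-1}\mu_{>z}(\Gamma f)$. Finally, $20\gamma_{k-1}/p\le\gamma_k$.
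\end{proof}

\subsection{Proof of Theorem~\ref{th:general}}

The event $E$ depends neither on $\Delta_o$ nor on the origin. If $E$ holds and $\Delta_o$ is seeded, then $F_0$ holds by~\eqref{eq:link}. Apply~\eqref{eq:twoblock} with the origin in place of $X$ and the zone $\Delta_o$ in place of $Y$. Then apply Lemma~\ref{lem:bisect} to $X_n(o)$ and the lexicographically first vertex witnessing $E^2$. This yields
\[\mu(\ind_E\Var_0f)\le\frac4\sigma\Big(\gamma_n\mu(\Gamma f)+\mu(\ind_{F_0}\Var_0f)\Big).\]
We sum the translates of this inequality. The zones contain $e^{O(n)}q^{-O(1)}$ sites, so Lemma~\ref{lem:MT} and Corollary~\ref{cor:paths} give $\trel\le\gamma_n\exp(O(q^{-\alpha}\lambda^4))$. As $n=\frac12\log_2(1/\sigma)+O(1)$,
\[\log\gamma_n=n\log(1/\sigma)-n^2\log2+O(n)=\frac{(\log\sigma)^2}{4\log2}+O(n).\]
This is the upper bound for $\trel$. It passes to $\bbE(\tau_0)$ by~\eqref{eq:tau}, and to $\tau_0$ by Markov's inequality.

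By~\eqref{eq:easy} and~\eqref{eq:apriori}, Proposition~\ref{prop:lower} applies with $\bar\rho=\rho$. It gives the lower bound for $\tau_0$, hence for $\bbE(\tau_0)$, and by~\eqref{eq:tau} for $\trel$.

We turn to $\tbp$. On $E$ there is an open path of length $O(d_n)$ from a seeded zone to $o$, and~\eqref{eq:link} holds. Bootstrap percolation crosses each edge in time $q^{-O(1)}$, so $\tbp\le q^{-O(1)}\sigma^{-1/2}$. Conversely, if $\tbp\le t$, the origin belongs to a spanned set contained in $B(0,rt)$. Then either $0\in Z(A)$ or this ball contains a droplet. For $t=q\rho^{-1/2}$, both events have probability $o(1)$.\qed

\section{Solid families}\label{sec:solid}

For a solid family we may take $e=(1,0)$ by~\ref{S1}. Theorem~\ref{th:solid} follows from Theorem~\ref{th:general}, \eqref{eq:apriori} and the next proposition.

\begin{prop}\label{prop:solid}
If $\cU$ is solid, then $\sigma\ge q^{O(1)}\rho$.
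\end{prop}
\begin{proof}
Suppose that the origin lies in a droplet, and build it one site at a time as in Lemma~\ref{lem:AL}. At any stage, let $K$ be a connected component of the core of the current set. Let $K^+$ consist of $K$ and the adjacent sites of the current set. By~\ref{S2}, all sites outside the core belong to $A$, and the rule that infected a site of $K\setminus A$ lies in $K^+$. Hence $K^+$ is spanned.

Assume first that no such $K$ ever has width at least $\sqrt\ell$ or height at least $w/2$. Then every site of the droplet lies in a spanned set of diameter less than $2\sqrt\ell$. Apply Lemma~\ref{lem:clean} with $2\sqrt\ell$ in place of $\ell$, $N\ge2C+1$ and $M$ large. Since the droplet is connected, none of its sites is clean. So $B(0,4\ell)$ contains $\Omega(\sqrt\ell)$ dense sites at mutual distances larger than $2M$. This has probability at most $O(\ell^2q^N)^{\Omega(\sqrt\ell)}$, which is less than $\rho/2$ by~\eqref{eq:apriori}.

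Otherwise, take the first such $K$. It has width at most $2\sqrt\ell+O(1)$ and height at most $w+O(1)$. By translation invariance, with probability at least $q^{O(1)}\rho$ there is a set $K$ of this kind with $K^+\subset[-2\ell,-3\ell/2]\times[-w,w]$.

Let $K'$ be the closure of $K$ under the two rules of~\ref{S1}. It is connected and has the same bounding rectangle as $K$, and its maximal vertical segments have at least $\alpha$ sites. If two of these segments are adjacent, the rules force the right one to cover all the rows of the left one. So each segment has at most one neighbour on its right. By connectedness, following these neighbours always leads to the same last segment. Thus $K'$ contains a full column and $\alpha$ consecutive full rows of its bounding rectangle.

W.h.p., every vertical segment of length $w/2$ in $\Delta$ contains $\alpha$ consecutive infections, and every horizontal segment of length $q^{-2}$ in $\Delta$ contains an infection. On this event an infected column of height $w/2$ advances to the right. So, whether $K$ is wide or tall, we obtain $\alpha$ consecutive infected rows of length $\sqrt\ell$ to the left of $\Delta'$. Further rows are then added above and below, each losing at most $q^{-2}+1$ sites on the left. As $wq^{-2}\ll\sqrt\ell$, this produces a full column of $\Delta$, which advances through $\Delta'$. Harris' inequality concludes the proof.
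\end{proof}

Let us check that a critical family whose rules consist of nearest neighbours is solid. It has no rule of size one, since such a rule makes an open semicircle unstable. So a direction in an open quadrant is unstable only if the two neighbours bounding the opposite quadrant form a rule. A semicircle with finitely many stable directions meets two adjacent open quadrants. This gives $\alpha=1$ and~\ref{S1}.

\begin{proof}[Proof of Corollary~\ref{cor:Duarte}]
Let $p_c(m)$ be the infimum of the densities at which Duarte bootstrap percolation fills the torus $(\Z/m\Z)^2$ with probability at least $1/2$. Theorem~1.1 of~\cite{BDMSd} states that
\[p_c(m)=\left(\frac18+o(1)\right)\frac{(\log\log m)^2}{\log m}.\]
For $m=\lceil\exp(t\lambda^2/q)\rceil$ with $t>0$ fixed, this reads $p_c(m)\sim q/(8t)$.

If $t>1/8$, the torus is filled with probability at least $1/2$. It then contains a droplet, by the proof of Lemma~\ref{lem:AL}. So $m^2\rho\ge1/2$.

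If $t<1/8$, we claim that $m^2\sigma\le\ell^3$ for small $q$. Otherwise, w.h.p.\ some translate of $\Delta$ is seeded, and every horizontal or vertical segment of length $q^{-3}$ contains an infection. As in the previous proof, the seed produces a column of height $q^{-3}$. This column travels around the torus, after which the remaining rows fill one by one. This contradicts $q<p_c(m)$.

By Proposition~\ref{prop:solid} and~\eqref{eq:apriori}, both $\log(1/\rho)$ and $\log(1/\sigma)$ are therefore asymptotic to $\lambda^2/(4q)$. Now apply Theorem~\ref{th:general}.
\end{proof}

\section{A counterexample to universality of the constant}\label{sec:counter}

In this section we prove Theorem~\ref{th:counter}, using the standard coordinates of $\Z^2$.

\subsection{The family}

Fix multiples of four $1\ll K\ll k\ll s$, each large depending on the previous ones. Set
\[m=2^{s+1},\qquad P=km,\qquad S=\{1,2,4,\dots,2^{s-1}\},\qquad X=m\Z\cup(S+P\Z).\]
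The family $\cU$ consists of the following rules, each taken with both signs.
\begin{itemize}
\item Type I: $\{(x'-x,0):x'\in X\cap[x-P,x)\}\cup\{(0,\pm1)\}$, for $x\in X$.
\item Type II: $\{(-jm,0):1\le j\le k\}\cup\{(0,\pm j):1\le j\le k\}$.
\end{itemize}
A direction $(u_1,u_2)$ is unstable exactly when $u_1>0$ and $u_2\ne0$. So $\cU$ is critical with infinitely many stable directions, and $\alpha=1$. The rules of type II form a critical family $\cU'$, and both families have $\kappa=m$.

The \emph{layer} of a site is its abscissa modulo $P$, and its \emph{class} is its abscissa modulo $m$. So each class consists of $k$ layers. A move of type I uses a \emph{pattern} $X+t$, with $t\in\Z/P\Z$, which contains the abscissa of the infected site. A pattern consists of its \emph{main class} $t$ and of the $s$ \emph{side layers} $S+t$, which lie in $s$ other classes. The move requires one infected \emph{side site} in each side layer. Distinct patterns share at most one side layer, since the nonzero differences of elements of $S$ are distinct modulo $P$. Note also that every rule contains $(-P,0)$ and one of $(0,\pm1)$.

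\begin{lem}\label{lem:fastBP}
W.h.p.\ $\log\tbp\le5ks\lambda^2/q$.
\end{lem}
\begin{proof}
Let $h=\lceil4k\lambda/q\rceil$. Suppose that $(X\cap[0,P))\times[0,h)$ is infected and that every column with abscissa in $[P,q^{-3k}]$ has an infection in these rows. This has probability at least $q^{(s+k)h}/2$. The rules of type I then fill $(X\cap[0,q^{-3k}])\times[0,h)$. W.h.p.\ the same happens for a horizontal translate by a multiple of $P$, lying to the left of the origin at distance at most $q^{-(s+k)h-O(1)}$.

Let $n=\lceil q^{-k-3}\rceil$. In the lattice $m\Z\times\Z$, w.h.p.\ every horizontal or vertical run of $n$ sites within distance $\exp(q^{-2})$ of the origin contains $k$ consecutive infections. The rules of type II then add $n$ rows on top of the filled region in this lattice, each losing at most $n$ sites on the left. This is possible because $mn^2\ll q^{-3k}$. The resulting front advances column by column to the origin. The whole process infects at most $q^{-(s+k)h-O(1)}$ sites, which bounds $\tbp$.
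\end{proof}

\subsection{Admissible droplets}

Let $\ell_0=q^{-5}$. Call a finite set admissible if it spans no set of diameter at least $\ell_0$ for the family $\cU'$, in the sense of Definition~\ref{def:droplet}.

We check the first hypothesis of Proposition~\ref{prop:lower}. A $\cU'$-spanned set with diameter in $[\ell_0,3\ell_0]$ crosses $\Omega(\ell_0)$ consecutive disjoint horizontal bands, or vertical bands, of width $2P$. In each band it contains a connected set of $k$ sites of $A$. This is clear if all its sites in the band belong to $A$. Otherwise, consider the first site to be infected in some row, respectively column, of the band. For each band this has probability $O(\ell_0q^k)\le q$, independently. Hence $\mu(A\cap V\notin\cA)\le|V|\exp(-q^{-4})$.

\begin{prop}\label{prop:rare}
For the family $\cU$, these admissible sets and $\ell=q^{-k^2}$, the origin is active with probability at most $\exp(-Kks\lambda^2/(30q))$.
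\end{prop}

Propositions~\ref{prop:lower} and~\ref{prop:rare} and Lemma~\ref{lem:fastBP} give $\log\tau_0\ge10^{-5}K^2(\log\tbp)^2$ w.h.p. Since the lower bound on $\tau_0$ is deterministic, it also applies to $\bbE(\tau_0)$ and, by~\eqref{eq:tau}, to $\trel$. As $K$ is arbitrary, this proves Theorem~\ref{th:counter}.

\begin{proof}[Proof of Proposition~\ref{prop:rare}]
Put $\Lambda=B(0,4\ell)$, $L=q^{-k/10}$ and $H=\lceil Kk\lambda/q\rceil$. Define dense sites with $N=s/2$ and a sufficiently large $M$. We need three more notions, which depend only on $A$ or on the lattice.
\begin{itemize}
\item The $k$ sites of one class in a window $[iP,(i+1)P)\times\{y\}$ form a \emph{clump} if at least $k/4$ of them are in $A$. A site is \emph{marked} if it is in $A$ or is within distance $2L$ of a clump of its own row and class.
\item A \emph{layer path} is a path with steps $(\pm P,0)$ and $(0,\pm1)$.
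\item Given a set $Y$ of rows, a site $z\notin A$ is a \emph{$Y$-gap} if its column has no site of $A$ within distance $1$ of a row of $Y$, and no $k$ consecutive sites of $A$ within distance $q^{-4}$ of $z$.
\end{itemize}

\smallskip\noindent\textbf{Step 1: exceptional events.} We exclude the following events.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} There are $H$ sets in $\Lambda$, each of diameter at most $P$ and consisting of $s/2$ marked sites, such that no two of these $Hs/2$ sites have the same row and layer.
\item\label{E2} A layer path of marked sites in $\Lambda$ meets at least $q^{-2}$ rows.
\item\label{E3} For some $\eta\in\{k/100,2Kk\}$ and some set $Y$ of at most $\eta\lambda/q$ rows meeting $\Lambda$, there are $\lceil q^{-4\eta-2}\rceil$ consecutive sites of one layer in a row of $\Lambda$, none of which is a $Y$-gap.
\item\label{E4} There are at least $q^{-2}$ dense sites in $\Lambda$ at mutual distances larger than $2M$.
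\end{enumerate}
Any $i\le k$ given sites of one row and class are all marked with probability at most $q^i+O(Lq^{k/4})\le q^{i/8}$. Different pairs of a row and a class are independent. So~\ref{E1} has probability at most $(O(\ell^2)q^{s/16})^H\le q^{sH/20}$.

For~\ref{E2}, cover the marked sites of the layer by \emph{pieces}. These are the single sites of $A$ and the \emph{bars}, each consisting of the sites of the layer marked by one clump. Take a shortest sequence of touching pieces that joins the extreme rows of the path. It has at least $q^{-2}$ terms. By minimality they are distinct and no single site lies in one of the bars, so they depend on disjoint sets of sites. Given a piece, there are $O(1)$ positions for the next if both are single sites, and $O(L)$ otherwise. Hence~\ref{E2} has probability at most $q^{-O(1)}O(q+L^2q^{k/4})^{q^{-2}}$.

By Harris' inequality, a site is a $Y$-gap with probability at least $q^{4\eta}$, independently for different columns. There are $\exp(O(\lambda^2/q))$ choices of $Y$. So~\ref{E3} has probability at most $\exp(-q^{-2}/2)$. Finally, \ref{E4} has probability at most $O(\ell^2q^{s/2})^{q^{-2}}$.

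The sum of these probabilities is below the claimed bound. We now assume that none of the four events occurs and that some history from $A$ has as its trace a droplet containing the origin. We will reach a contradiction.

\smallskip\noindent\textbf{Step 2: sleeping classes.} At any moment of the history, the \emph{current trace} is the union of its terms so far. A class is \emph{awake} if the current trace contains a horizontal progression of step $m$ and length at least $L$ in this class, and \emph{asleep} otherwise. A pair of a row and a layer is \emph{used} if a move of type I has been made in it. Let $n_y$ be the number of patterns used so far in the row $y$. A \emph{layer component} is a component of the current trace with respect to layer paths.

\smallskip\noindent\emph{Claim 1.} Let $z$ be a site of the current trace whose class is asleep. Suppose that, in the row of $z$, fewer than $k/2$ layers of this class are used, and that the layer of $z$ is not one of them. Then $z$ is marked.

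Indeed, if $z\notin A$, it was added by a move of type II. So the maximal progression of step $m$ through $z$ in the current trace has more than $k$ sites, and its length is less than $L$. Its $k$ leftmost sites lie in distinct layers and cannot have been added by moves of type II. Hence at least $k/2$ of them are in $A$. They meet at most two windows, so they give a clump.

\smallskip\noindent\emph{Claim 2.} Suppose that $n_y>0$ for at most $H$ rows, and let $\cC$ be a layer component in a sleeping class. Then $\cC$ meets at most $q^{-4}$ rows. Moreover, let $Y$ contain all rows in which the layer of $\cC$ is used, and let $z$ be a $Y$-gap of this layer in a row meeting $\cC$. Then all sites of $\cC$ in the column of $z$ belong to $A$. In particular, $z\notin\cC$.

By Claim~1, the sites of $\cC$ in rows with $n_y=0$ are marked. Since~\ref{E2} fails, $\cC$ meets at most $(H+1)(q^{-2}+1)\le q^{-4}$ rows. Now consider the first site of $\cC\setminus A$ to be added in the column of $z$. The vertical part of its rule lies in $\cC\cap A$. For either type of move, this contradicts the definition of a $Y$-gap.

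\smallskip\noindent\textbf{Step 3: most classes never wake.} We show that, at all times, at most $s/4$ classes are awake and
\begin{equation}\label{eq:count}
\sum_y\min(n_y,k/2)<H.
\end{equation}
Initially all classes are asleep, because~\ref{E3} fails for $Y=\varnothing$. Assume that both statements hold up to some move. We prove them just after it.

Consider one of the first $k/2$ patterns used in some row, at the moment just before its first use there. From its $s$ side sites, discard those in awake classes. Also discard those in the main class or in a side layer of an earlier pattern of this row. At least $s-s/4-k\ge s/2$ sites remain, and they are marked by Claim~1. The sites obtained from different patterns of one row lie in different layers. Since~\ref{E1} fails, \eqref{eq:count} follows.

Next, just before a class wakes, it contains a progression of length at least $L/3$. So each of its $k$ layers has more than $q^{-k/25-2}+1$ consecutive sites of the current trace in one row. By Claim~2 and the failure of~\ref{E3} for $\eta=k/100$, each of these layers is used in more than $k\lambda/(100q)$ rows. By~\eqref{eq:count}, at most $2H/k\le k\lambda/(200q)$ rows have $n_y\ge k/2$. Thus each awake class has at least $k^2\lambda/(200q)$ used pairs in rows with $n_y<k/2$. By~\eqref{eq:count} again, these rows contain at most $(s+k)H\le3sKk\lambda/q$ used pairs in total. So at most $600sK/k\le s/4$ classes are awake.

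\smallskip\noindent\textbf{Step 4: moves of type I are close to dense sites.} We now work with the final trace. Consider a move of type I. At least $s/2$ of its side sites lie in sleeping classes. Let $z$ be one of them, let $\cC$ be its layer component, and let $Y$ be the set of rows with $n_y>0$. Since~\ref{E3} fails for $\eta=2Kk$, there is a $Y$-gap in the row and layer of $z$, at distance $O(q^{-8Kk-2})$ to its left.

Let $\cC'$ be the part of $\cC$ between the columns of this gap and of $z$, both included. By Claim~2, each site of $\cC'\setminus A$ has its left neighbour in the layer and a vertical neighbour in $\cC'$, both appearing earlier. Identify the layer with $\Z^2$. Then $\cC'$ is a trace from $A$ for the critical family with the two rules $\{(-1,0),(0,\pm1)\}$, all sets being admissible. Apply Lemma~\ref{lem:AL} for that family to the component of $z$ in $\cC'$. Either $\cC'$ contains a dense site, or $z$ is within distance $M/2$ of a site of $A$ in its own layer. If the second case occurs for all $s/2$ side sites, the site of the move is itself dense. So every move of type I is within distance $q^{-9Kk}$ of a dense site.

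\smallskip\noindent\textbf{Step 5: conclusion.} The trace is connected and has diameter at least $\ell$. Since~\ref{E4} fails, it contains a site $z$ at distance at least $\ell q^3\gg q^{-9Kk}$ from all dense sites. By Step~4, all moves in $V=B(z,2\ell_0)$ are of type II.

Apply Lemmas~\ref{lem:freeze} and~\ref{lem:clean} to the family $\cU'$, with $\ell_0$ in place of $\ell$ and spanning as in Definition~\ref{def:droplet}. By our choice of $\cA$, no term of the history has an active site in this sense. Intrusions in $V$ occur only within distance $r$ of its complement, and $z$ is clean. Hence the trace has at most $N'$ sites in $B(z,M/2)$, where $N'$ does not depend on $M$. But a connected set that contains $z$ and leaves this ball has at least $M/(2r)$ sites in it. For large $M$ this is a contradiction.
\end{proof}

\section{Open problems}\label{sec:open}

By Theorem~\ref{th:general}, the relation $\log T\sim(\log\tbp)^2/\log2$ holds whenever $\log\rho\sim\log\sigma$. This is a question about bootstrap percolation alone, and we have settled it only for solid families. We expect it to hold much more widely, for instance for threshold rules with convex neighbourhoods. In the other direction, we do not know whether the inequality $\log T\ge(1-o(1))(\log\tbp)^2/\log2$ holds for all critical families with infinitely many stable directions. It would follow from $\tbp\le\rho^{-1/2-o(1)}$. Finally, for families such as those of Section~\ref{sec:counter}, even the existence of a sharp threshold for the KCM is open.

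\end{document}
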